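\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathbf p}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Gnmp}{\mathcal G(n,m,p)}
\newcommand{\tX}{\widetilde X}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
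\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}

\title{Normal approximation for subgraph counts\\ in random intersection graphs:\\
arbitrary graphs and all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ count the copies of an arbitrary fixed graph in the random intersection graph
$\Gnmp$. With no restriction on $m$ or $p$, we find the order of the variance of $X$,
characterize its asymptotic normality, and bound the error of the normal approximation in the
Kolmogorov and Wasserstein metrics. We prove matching lower bounds whenever the edge
probability is close to $0$ or to $1$, and show that this proviso cannot be dropped. The
criterion known from the binomial random graph turns out to be valid for
$p<p_*=0.4785\ldots$ and to fail for every larger $p$.
\end{abstract}
\noindent\emph{MSC2020 subject classification}: Primary 05C80, 60F05; Secondary 05C82.

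\section{Introduction}

In the random intersection graph $\Gnmp$ of Karo\'nski, Scheinerman and Singer-Cohen
\cite{KSS}, each of $n$ vertices picks a random subset of $m$ attributes, and two vertices
are adjacent when their subsets meet. Edges with a common endpoint are dependent, and a
single attribute can create a large clique. A small graph may therefore arise in many ways,
and the most likely one changes with the parameters.

For the binomial random graph, Ruci\'nski \cite{Ruc} determined exactly when a subgraph count
is asymptotically normal. Rates of convergence were given in \cite{BKR} for the Wasserstein
distance and in \cite{Rol,PS,ERTZ} for the Kolmogorov distance. For $\Gnmp$, subgraph
thresholds and probabilities were studied in \cite{KSS,RSprob}, Poisson limits in
\cite{RSt1,RSt2}, and normal limits for triangles in \cite{DH}. See \cite{BKL} for a related
model.

The results closest to ours are due to Rybarczyk and Serafin. In \cite{Edges} they
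characterized the asymptotic normality of the number of edges for $m\to\infty$ and
$p\le0.1$, and left open the case of $p$ bounded away from $0$ and $1$ with $m\asymp\ln n$.
In \cite{Cliques} they treated the clique $K_r$ for large $m$ and $mp^3\le c_r$, where $c_r$
is a small constant. In the notation of Section~\ref{sec:main}, they proved that the count is
then asymptotically normal if and only if $(1-\pp)\Psi\to\infty$, and that
\begin{equation}\label{eq:old}
d_{K/W}(\tX,\cN)\lesssim\Big(\frac1{(1-\pp)\Psi}+\frac1{nmp}+\frac1n\Big)^{1/2}.
\end{equation}

We improve this theorem in four directions. The clique is replaced by an arbitrary graph. All
restrictions on $m$ and $p$ are removed, which settles the problem from \cite{Edges}. The
term $1/n$ in \eqref{eq:old} is reduced to $mp^3/n$. Finally, we prove matching lower bounds.

We use two methods. When $mp^3/(1-p)$ is bounded, we regard the count as a monotone function
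of $nm$ Bernoulli variables. We combine a standard covariance identity \cite{Pri} with the
monotonicity argument of Shao and Zhang \cite{SZ}, which was adapted to such functions in
\cite{ERTZ}. The clique covers of \cite{KSS} appear here, but we never need to identify the
most likely one. When $mp^3/(1-p)$ is large, the contribution of a vertex has a heavy tail.
We then expose the vertices one at a time and compare the resulting martingale with a sum of
independent variables, in the spirit of \cite{Bol}. The lower bounds come from isolating the
leading term of the error, as is done for independent summands in \cite{Hall}.

We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The letters
$c,C$ denote positive constants that may change from line to line. Constants may depend on
the graph being counted. Further, $a\wedge b=\min\{a,b\}$, $a^\pm=\max\{\pm a,0\}$, $\sd$ is
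the standard deviation, $\kappa(F_1,F_2,F_3)=\E\prod_i(F_i-\E F_i)$ and
$\kappa_3(F)=\kappa(F,F,F)$.

\section{Main results and discussion}\label{sec:main}

Let $m\ge1$ and $p\in(0,1)$. The vertices of $\Gnmp$ are $1,\dots,n$ and the attributes are
$1,\dots,m$. Let $S,S_1,\dots,S_n$ be independent sets of attributes, each containing every
attribute independently with probability $p$. Distinct vertices $i,j$ are adjacent if
$S_i\cap S_j\ne\emptyset$. Put
\[
u=1-p,\qquad g=g(S)=u^{|S|},\qquad q_k=\E g^k=(u+pu^k)^m,\qquad q=q_1=(1-p^2)^m .
\]
Thus $\pp=1-q\asymp1\wedge mp^2$ is the edge probability. For an integer $k\geq 1$, $q_k$ is
the probability that a vertex is adjacent to none of $k$ other given vertices.

Fix a graph $H$ with $v$ vertices and at least one edge, and let $n\ge2v$. Let $X$ be the
number of (not necessarily induced) copies of $H$ in $\Gnmp$, and let
$\tX=(X-\E X)/\sd(X)$. Isolated vertices of $H$ only multiply $X$ by a deterministic factor,
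so we assume there are none. Denote by $\pi(F)$ the probability that a given copy of a graph
$F$ is present, and set
\[
\Psi=\min\big\{n^{|V(F)|}\pi(F):\ F\subseteq H,\ E(F)\neq\emptyset\big\}.
\]
For $H=K_r$ this has the order of the quantity $n^r\pi(K_r)\wedge n^2\pp$ used in
\cite{Cliques}. This is clear for $mp^2>1$. For $mp^2\le1$ it follows from the estimate
$\pi(K_i)\asymp mp^i+\pp^{\binom i2}$ (see \cite{KSS,Cliques}), because the sequences
$n^imp^i$ and $n^i\pp^{\binom i2}$ are log-concave.

\begin{theorem}\label{thm:var}
Uniformly in $n\ge 2v$, $m\ge1$ and $p\in(0,1)$,
\begin{equation}\label{eq:var}
\Var X\asymp(\E X)^2\Big(\frac{1-\pp}{\Psi}+\frac{q_2-q^2}{n\pp^2}\Big).
\end{equation}
\end{theorem}

Let $\cN$ be a standard normal variable. The Kolmogorov distance $d_K(W,\cN)$ and the
Wasserstein distance $d_W(W,\cN)$ are the suprema of $|\E h(W)-\E h(\cN)|$ over indicators of
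half-lines and over $1$-Lipschitz functions, respectively. We write $d_{K/W}$ for the larger
of the two. Define
\begin{gather*}
\theta=\frac{mp^3}{1-p},\qquad \nu=(n^2q+n^3q_2)^{1/2},\qquad
L=n\,\E\Big[\Big(\frac{ng}\nu\Big)^2\wedge\Big(\frac{ng}\nu\Big)^3\Big],\\
\rho_0=\Big(\frac1{(1-\pp)\Psi}+\frac1{nmp}+\frac{mp^3}n\Big)^{1/2},\qquad
\rho=\begin{cases}\rho_0&\text{for }\theta\le1,\\ 1/\nu+L&\text{for }\theta>1.\end{cases}
\end{gather*}
The cut-off $1$ is immaterial: $\rho\wedge1\asymp\rho_0\wedge1$ as long as $\theta$ is
bounded (Lemma~\ref{lem:rho}). Our main result is the following.

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on $H$, such that the following statements hold for all
$n\ge2v$, $m\ge1$ and $p\in(0,1)$.
\begin{itemize}
\item[(i)] $d_{K/W}(\tX,\cN)\le C\rho$.
\item[(ii)] Along any sequence of parameters, $\tX\tod\cN$ if and only if $\rho\to0$.
\item[(iii)] If $\pp(1-\pp)\le c$, then $d_K(\tX,\cN)\wedge d_W(\tX,\cN)\ge c\,(\rho\wedge1)$.
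\end{itemize}
\end{theorem}

For example, if $mp^2\asymp1$ and $m\ge n^2$, part (i) gives the rate $1/n$, whereas
\eqref{eq:old} gives $1/\sqrt n$. Letting $m\to\infty$ with $n$ and $\pp$ fixed, we recover
the bound $((1-\pp)\Psi)^{-1/2}$ of \cite{BKR,PS} for the binomial random graph.

The assumption in (iii) cannot be removed. In Section~\ref{sec:example} we show that for
$H=K_2$, $m=2$ and a suitable constant $p$ one has $d_K(\tX,\cN)=o(\rho)$, because the
skewness vanishes to leading order. We do not determine the exact order of the distances when
$\pp$ stays away from $0$ and $1$.

The term $L$ reflects the effect of vertices with unusually few attributes. Such vertices can
dominate the variance while being too rare to appear. The next corollary says when this
happens. Let $p_*=0.4785\ldots$ be the unique solution in $(0,1)$ of
\[
p(1-p)\ln\frac{1+p}{1-p}+\ln(1-p^2)=0,
\]
and put
\[
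\ell_0=-\frac12\ln(1-p^2),\qquad \ell_1=\ln\frac{1+p}{1+pu},\qquad
\ell_2=\frac{1-pu}{1+pu}\ln\frac1u-\ln(1+pu).
\]

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] If $\limsup p<p_*$, then $\tX\tod\cN$ if and only if $(1-\pp)\Psi\to\infty$.
\item[(ii)] Let $p$ be fixed, $m\to\infty$ and
$(\ln n)/m\to\ell\in[0,\infty]\setminus\{\ell_0,\ell_1,\ell_2\}$. Then $\tX\tod\cN$ fails if
$\ell<\ell_0$ or $\ell_1<\ell<\ell_2$, and holds otherwise.
\item[(iii)] For every fixed $p>p_*$ we have $\ell_2>\max\{\ell_0,\ell_1\}$. Hence the
equivalence in (i) fails for a suitable sequence $m\asymp\ln n$.
\end{itemize}
\end{corollary}

For $p=0.6$, say, $(\ell_0,\ell_1,\ell_2)\approx(0.223,0.255,0.346)$. As $\ell$ grows,
asymptotic normality appears, disappears, and appears again.

Section~\ref{sec:prelim} contains two general normal approximation bounds. In
Section~\ref{sec:prob} we estimate the quantities that enter them. The two theorems are proved
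in Sections~\ref{sec:var} and~\ref{sec:proof}, and Section~\ref{sec:cor} deals with the
corollary and the example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two regimes}\label{sec:regimes}

If one of the uniform estimates in our theorems were false, it would fail by a factor tending
to infinity along some sequence of parameters (with $\pp(1-\pp)\to0$ in the case of
Theorem~\ref{thm:main}(iii)). It therefore suffices to prove each assertion along some
subsequence of an arbitrary sequence. In particular, we may assume that either $\theta$ is
bounded or $\theta\to\infty$. In the first case, constants may depend on $\sup\theta$.

A direct calculation gives
\begin{equation}\label{eq:qk}
\lambda:=\frac{q_2}{q^2}=\Big(1+\frac{p^3}{u(1+p)^2}\Big)^m,\qquad
\ln q_k=m\Big(-kp^2+\binom k2p^3+O(p^4)\Big),
\end{equation}
the latter for $p$ bounded away from $1$. If $\theta$ is bounded, then
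\begin{equation}\label{eq:tame}
u\asymp1,\qquad mp^3\lesssim1,\qquad q_k\asymp q^k\asymp e^{-kmp^2},\qquad
\lambda-1\asymp mp^3 .
\end{equation}
If $\theta\to\infty$, then $\lambda\ge\theta/4\to\infty$ and $q\le1/\lambda\to0$.

Let $\cH$ be the family of copies of $H$ in the complete graph on $\{1,\dots,n\}$. For a
subgraph $\alpha$ of this complete graph, let $I_\alpha$ indicate that $\alpha$ is present.
Put $\mu=n^v\pi(H)\asymp\E X$. Harris' inequality \cite[Theorem 2.12]{JLR} gives
$\pi(F)\ge\pp^{|E(F)|}$. Hence $\mu\asymp n^v$ and $\Psi\asymp n^2$ whenever $\pp\asymp1$.

Let $\E^*f=\E[g^2f]/q_2$, and let $\P^*$ be the corresponding law of $S$. Under $\P^*$, the
size $|S|$ is binomial with parameters $m$ and $\bar p=pu/(1+pu)$. With $y=nq_2/q$ we have
\begin{equation}\label{eq:L}
\nu^2=n^2q(1+y),\qquad L=\frac y{1+y}\,\E^*\Big[1\wedge\frac{ng}\nu\Big].
\end{equation}

\begin{lemma}\label{lem:rho}
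If $\theta>1$, then
\begin{equation}\label{eq:rholow}
\rho\gtrsim\frac1\nu+\frac y{1+y}\Big(1\wedge\frac{(1+mp^3)y}\nu\Big)
\gtrsim1\wedge\frac{1+y}\nu .
\end{equation}
If $\theta$ is bounded, then $\rho\wedge1\asymp\rho_0\wedge1$.
\end{lemma}

\begin{proof}
Let $M=qq_2/(4q_{3/2}^2)$. Since $(1+p)(1+pu)-(1+p\sqrt u)^2=p(1-\sqrt u)^2\ge p^3/4$, we
have $4M\ge(1+p^3/16)^m\gtrsim1+mp^3$. Markov's inequality for $g^{-1/2}$ yields
$\P^*(ng<My)\le(Mq_2/q)^{1/2}q_{3/2}/q_2=1/2$. Now \eqref{eq:rholow} follows from
\eqref{eq:L}.

If $1<\theta=O(1)$, then $mp^3\asymp1$, $\pp\asymp1$ and $y\asymp nq$, so
$\rho_0\asymp(1+y)/\nu$. Also $L\le nq_3/(q_2\nu)\lesssim y/\nu$. Together with
\eqref{eq:rholow}, this proves the second assertion.
\end{proof}

All our lower bounds on distances use the following observation.

\begin{fact}\label{fact:test}
Fix a smooth function $\omega\ge0$ with support $[1,2]$. For every integrable $W$,
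\[
\Big|\int\omega(t)\big(e^{t^2/2}\E e^{\ii tW}-1\big)dt\Big|\lesssim d_K(W,\cN)\wedge d_W(W,\cN).
\]
Indeed, the left side is $|\E h(W)-\E h(\cN)|$ for $h(x)=\int\omega(t)e^{t^2/2+\ii tx}dt$,
and $h'$ is bounded and integrable.
\end{fact}

We also need the solutions $f$ of Stein's equation $f'(x)-xf(x)=h(x)-\E h(\cN)$; see
\cite[Lemmas 2.3 and 2.4]{CGS}. If $h$ is $1$-Lipschitz, then $|f'|,|f''|\le2$. If
$h=\one_{(-\infty,z]}$, then $|f'|\le1$, and $xf(x)$ is nondecreasing and bounded by $1$ in
absolute value.

\subsection{Functions of links}

A \emph{link} is a pair $k=(x,a)$ of a vertex and an attribute. Put $\xi_k=\one\{a\in S_x\}$.
We order the links first by attribute and then by vertex. For a function $F$ of
$\xi=(\xi_k)$, let
\[
D_kF=F|_{\xi_k=1}-F|_{\xi_k=0},\qquad D_K=\prod_{k\in K}D_k,\qquad
P_kF=\E[F\mid\xi_l,\ l<k].
\]
Since $G-\E G=\sum_k(\xi_k-p)P_kD_kG$ and $\E[(\xi_k-p)F]=pu\,\E D_kF$, we have
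\begin{equation}\label{eq:cov}
\Cov(F,G)=\E\Gamma(F,G),\qquad\text{where}\quad\Gamma(F,G)=pu\sum_kD_kF\,P_kD_kG .
\end{equation}
Moreover $D_lD_l=0$, $D_lP_k=\one\{l<k\}P_kD_l$, and
\begin{equation}\label{eq:prod}
D_l(FG)=FD_lG+GD_lF+(1-2\xi_l)D_lF\,D_lG .
\end{equation}

\begin{definition}
A tuple $(K_1,\dots,K_r)$ of sets of links is \emph{connected} if the graph joining $i$ and
$j$ when $K_i\cap K_j\neq\emptyset$ is connected. We write $K=\bigcup_iK_i$. A coupling
$(\xi^1,\dots,\xi^r)$ of copies of $\xi$ is \emph{admissible} for the tuple if:
\begin{itemize}
\item[(A1)] the vectors $(\xi_l^1,\dots,\xi^r_l)$ are independent for different $l$, and the
coordinates of each vector split into independent classes of equal variables;
\item[(A2)] for each $k\in K$ there are $i\ne j$ with $k\in K_i\cap K_j$ such that $\xi^i_l$
and $\xi^j_l$ are independent for all $l\ge k$.
\end{itemize}
For $2\le r\le4$ we put
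\begin{equation}\label{eq:Sigma}
\Sigma(F_1,\dots,F_r)=\sum p^{|K|}\max\,\E\prod_{i=1}^r|D_{K_i}F_i(\xi^i)| .
\end{equation}
The sum is over connected tuples with $|K|\le3$, and the maximum is over admissible couplings
(it is $0$ if there are none). If all $F_i$ equal $F$, we write $\Sigma_r(F)$.
\end{definition}

We now describe the sums that $\Sigma$ controls. A \emph{monomial} is built from factors
$D_{K_1}F_1,\dots,D_{K_r}F_r$ and signs $1-2\xi_k$, $k\in K$, by multiplying and by applying
operators $P_k$. It is \emph{linked} if $(K_1,\dots,K_r)$ is connected and, for each
$k\in K$, some occurrence of $P_k$ acts on some but not all of the factors with $k\in K_i$.
Applying $P_k$ amounts to resampling the variables $\xi_l$, $l\ge k$, in the factors
concerned. Hence the mean absolute value of a linked monomial is at most the maximum in
\eqref{eq:Sigma}.

Call each $F_i$ an \emph{expression}. If $G_1,\dots,G_j$, $j\ge2$, are expressions, call
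$pu\sum_kD_kG_1\cdots D_kG_{j-1}\,P_kD_kG_j$ an expression as well.

\begin{lemma}\label{lem:expr}
If the last expression is built from $F_1,\dots,F_r$, listed with multiplicity, and $r\le4$,
then
\[
pu\sum_k\E|D_kG_1\cdots D_kG_{j-1}\,P_kD_kG_j|\lesssim\Sigma(F_1,\dots,F_r).
\]
\end{lemma}

\begin{proof}
By the rules above, $D_l$ turns a monomial into a bounded linear combination of monomials in
which the operators $P_k$ act on the same factors as before. In each of them, $l$ may have
been added to some of the sets $K_i$, and it belongs to at least one. By induction, our
expression expands into a sum over at most $r-1$ links, each carrying a factor $pu$, of
bounded combinations of linked monomials whose set $K$ consists of these links. Each $K$
arises boundedly often, with a coefficient $O(p^{|K|})$.
\end{proof}

\begin{lemma}\label{lem:links}
We have $\Var F\lesssim\Sigma_2(F)$ and $|\kappa(F_1,F_2,F_3)|\lesssim\Sigma(F_1,F_2,F_3)$.
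If $W$ is a nondecreasing function of $\xi$ with mean $0$ and variance $1$, and
$\Sigma_r=\Sigma_r(W)$, then
\begin{gather}
d_{K/W}(W,\cN)\lesssim\Sigma_3+\sqrt{\Sigma_4},\label{eq:stein}\\
e^{t^2/2}\E e^{\ii tW}=1-\ii\kappa_3(W)t^3/6+O(\Sigma_3^2+\Sigma_4),\qquad|t|\le2.
\label{eq:edge}
\end{gather}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:expr} without further mention. The variance bound follows from
\eqref{eq:cov}. For centred $F_i$, applying \eqref{eq:cov} and \eqref{eq:prod} to
$\Cov(F_1F_2,F_3)$ gives
\begin{equation}\label{eq:kappa}
\begin{split}
\kappa(F_1,F_2,F_3)={}&\E\Gamma(F_1,\Gamma(F_2,F_3))+\E\Gamma(F_2,\Gamma(F_1,F_3))\\
&+(1-2p)pu\sum_k\E[D_kF_1\,D_kF_2\,P_kD_kF_3],
\end{split}
\end{equation}
and the bound on $\kappa$ follows.

Put $U_k=D_kW\,P_kD_kW\ge0$ and $T=\Gamma(W,W)=pu\sum_kU_k$. Then $\E T=1$ and
$\Var T=\E\Gamma(T,T)\lesssim\Sigma_4$. For a solution $f$ of Stein's equation,
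\eqref{eq:cov} gives
\[
|\E[f'(W)-Wf(W)]|\le2\sd(T)+pu\sum_k\E\big[|D_kf(W)-f'(W)D_kW|\,P_kD_kW\big].
\]
In the Lipschitz case the last sum is at most $pu\sum_k\E[D_kW\,U_k]\lesssim\Sigma_3$. In the
indicator case $f'$ is a difference of two bounded nondecreasing functions. If $\psi$ is
their sum, then $|D_kf(W)-f'(W)D_kW|\le D_k\psi(W)\,D_kW$. As $U_k$ does not depend on
$\xi_k$, the last sum is now at most $\E[\psi(W)\sum_k(\xi_k-p)U_k]$. Furthermore,
\[
\E\Big(\sum_k(\xi_k-p)U_k\Big)^2
=pu\sum_k\E U_k^2+(pu)^2\sum_{k\ne l}\E[D_lU_k\,D_kU_l]\lesssim\Sigma_4,
\]
because $U_k^2$ and $D_lU_k\,D_kU_l$ are bounded combinations of linked monomials. This
proves \eqref{eq:stein}.

Now let $f(x)=e^{\ii tx}$. Taylor's formula shows that $D_kf(W)$ differs by $O((D_kW)^3)$
from the average over $\xi_k$ of $f'(W)D_kW+(\frac12-p)f''(W)(D_kW)^2$. With
$V=(\frac12-p)pu\sum_kD_kW\,U_k$, three applications of \eqref{eq:cov} give
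\begin{align*}
\E[Wf(W)]&=\E[f'(W)T]+\E[f''(W)V]+O(\Sigma_4)\\
&=\E f'(W)+\E\big[f''(W)(\Gamma(W,T)+V)\big]+O(\Sigma_4)\\
&=\E f'(W)+\E f''(W)\,\E[\Gamma(W,T)+V]+O(\Sigma_4).
\end{align*}
By \eqref{eq:kappa}, $\E[\Gamma(W,T)+V]=\kappa_3(W)/2$. Thus $\phi(t)=\E e^{\ii tW}$
satisfies $\phi'(t)=-(t+\ii\kappa_3(W)t^2/2)\phi(t)+O(\Sigma_4)$. Solving this equation gives
\eqref{eq:edge}.
\end{proof}

\subsection{Martingales}

Let $\Lambda(x)=|x|^3/(1+|x|)$. This function is convex and comparable to $x^2\wedge|x|^3$.
Put $\psi_s(x)=(x-s)^+$ for $s\ge0$ and $\psi_s(x)=(s-x)^+$ for $s<0$.

\begin{lemma}\label{lem:mart}
Let $W=M_1+\dots+M_n$ be a sum of martingale differences for a filtration $(\mathcal F_i)$,
and let $\sigma_i^2=\E M_i^2$. Assume that $\sum_i\sigma_i^2=1$, that
$\sigma_i^2\lesssim1/n$ for all $i$, and that $\sigma_i^2\gtrsim1/n$ for $i>n/4$. Put
\[
\gamma=n\max_i\E\Lambda(M_i),\qquad
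\beta=n\max_i\int_{-\infty}^\infty\sd\big(\E[\psi_s(M_i)\mid\mathcal F_{i-1}]\big)\,ds .
\]
Then $\gamma\gtrsim n^{-1/2}$, $d_{K/W}(W,\cN)\lesssim\beta+\gamma$, and
\begin{equation}\label{eq:indep}
\Big|\E e^{\ii tW}-\prod_i\E e^{\ii tM_i}\Big|\le\beta t^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\E[M_n^2;|M_n|>\sigma_n/2]\ge\frac34\sigma_n^2$. Let
$W_j=\sum_{i\le j}M_i$. Let $M_i'$ be distributed as $M_i$, independently of each other and of
the martingale, and let $W'=\sum_iM_i'$. Put
$\zeta_i(s)=\E[\psi_s(M_i)\mid\mathcal F_{i-1}]-\E\psi_s(M_i)$. Taylor's formula
$f(w+x)=f(w)+f'(w)x+\int f''(w+s)\psi_s(x)ds$ gives, when $f''$ is bounded,
\begin{equation}\label{eq:swap}
\E f(W_{i-1}+M_i)-\E f(W_{i-1}+M_i')=\int\E[f''(W_{i-1}+s)\zeta_i(s)]\,ds .
\end{equation}
Let $\phi_j$ and $\chi_i$ be the characteristic functions of $W_j$ and $M_i$. By
\eqref{eq:swap},
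\begin{equation}\label{eq:tele}
\phi_j(t)-\prod_{i\le j}\chi_i(t)=-t^2\sum_{i\le j}c_i(t)\prod_{i<l\le j}\chi_l(t),\qquad
c_i(t)=\int e^{\ii ts}\,\E[e^{\ii tW_{i-1}}\zeta_i(s)]\,ds .
\end{equation}
Since $|c_i|\le\beta/n$, this proves \eqref{eq:indep}.

Let $T=\varepsilon/(\beta+\gamma)$ with a small constant $\varepsilon$. We may assume that
$T\ge1$, and we have $T\lesssim\varepsilon\sqrt n$. Note that
\begin{equation}\label{eq:chi}
|\chi_l(t)-1+t^2\sigma_l^2/2|\lesssim t^2(1+|t|)\gamma/n .
\end{equation}
Thus $|\chi_l(t)|\le e^{-ct^2/n}$ for $l>n/4$ and $|t|\le2T$. Consequently,
\begin{equation}\label{eq:decay}
\prod_{i<l\le j}|\chi_l(t)|\lesssim e^{-ct^2(j-i+1)/n}
\qquad(0\le i\le j,\ j\ge n/2,\ |t|\le2T),
\end{equation}
and this remains true if one factor is omitted.

\emph{Kolmogorov distance.} For $j\ge n/2$ and $|t|\le2T$, \eqref{eq:tele} and
\eqref{eq:decay} give $|\phi_j(t)|\lesssim e^{-ct^2}+\beta$. So
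$\int_{-2T}^{2T}|\phi_j|\lesssim1$, and for $a\in L^2[-T,T]$,
\[
\E\Big|\int_{-T}^Ta(t)e^{\ii tW_j}dt\Big|^2
=\iint a(t)\overline{a(t')}\phi_j(t-t')\,dt\,dt'\lesssim\|a\|_2^2 .
\]
By duality, $\int_{-T}^T|\E[e^{\ii tW_j}\zeta]|^2dt\lesssim\E\zeta^2$ for every real random
variable $\zeta$. Minkowski's inequality then gives $\|c_i\|_{L^2[-T,T]}\lesssim\beta/n$ for
$i\ge n/2+1$. We use the Cauchy--Schwarz inequality for these $i$, and $|c_i|\le\beta/n$ for
the others, to get
\[
\int_{-T}^T\Big|\phi_n-\prod_i\chi_i\Big|\frac{dt}{|t|}
\lesssim\sum_i\int_{-T}^T|t\,c_i(t)|e^{-ct^2(n-i+1)/n}dt
\lesssim\frac\beta n\sum_i\Big(\frac n{n-i+1}\Big)^{3/4}\lesssim\beta .
\]
Next, replace the factors $\chi_i$ by $e^{-t^2\sigma_i^2/2}$ one at a time. By
\eqref{eq:chi}, \eqref{eq:decay} and $T\lesssim n\gamma$, we get
$|\prod_i\chi_i(t)-e^{-t^2/2}|\lesssim\gamma t^2(1+|t|)e^{-ct^2}$ for $|t|\le T$. Esseen's
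smoothing inequality \cite[XVI.3]{Fel} now yields $d_K(W,\cN)\lesssim\beta+\gamma+1/T$.

\emph{Wasserstein distance.} Let $\eta$ be an independent variable whose characteristic
function is smooth and vanishes outside $[-1,1]$. Let $f_i$ be the density of
$\eta/T+\sum_{l>i}M_l'$, and put $b^2=T^{-2}+(n-i+1)/n$. By \eqref{eq:decay} and
$|\chi_l'(t)|\le|t|\sigma_l^2$, its Fourier transform satisfies
$|\hat f_i(t)|\lesssim e^{-cb^2t^2}$ and $|(\hat f_i)'(t)|\lesssim be^{-cb^2t^2}$. The
inequality $\|G\|_1^2\lesssim\|G\|_2\|xG\|_2$ and Plancherel's theorem give
\[
\|f_i'\|_1^2\lesssim\|t\hat f_i\|_2\,\|(t\hat f_i)'\|_2\lesssim b^{-3/2}b^{-1/2}
\le\frac n{n-i+1}.
\]
For a $1$-Lipschitz $h$, apply \eqref{eq:swap} to $f(w)=\int h(w+x)f_i(x)dx$, for which
$|f''|\le\|f_i'\|_1$, and sum over $i$. This gives $d_W(W,W')\lesssim1/T+\beta$. Finally, let
$f$ solve Stein's equation for $h$. Expanding around $W'-M_i'$, we get
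\[
|\E[f'(W')-W'f(W')]|\lesssim\sum_i\E\big[(\sigma_i^2+M_i^2)(1\wedge|M_i|)\big]\lesssim\gamma,
\]
since $M_i^2$ and $1\wedge|M_i|$ are positively correlated. So $d_W(W',\cN)\lesssim\gamma$.
\end{proof}

\section{Subgraph probabilities}\label{sec:prob}

The first two subsections show, among other things, that for bounded $\theta$
\begin{equation}\label{eq:key}
\Sigma_r(X)\lesssim(q\mu)^r\rho_0^{2r-2},\qquad r=2,3,4 .
\end{equation}
The third prepares the application of Lemma~\ref{lem:mart} when $\theta\to\infty$.

\subsection{Clique covers}

Here $\theta$ is bounded and $mp^2\le1$. Thus $q\asymp1$ and
$\rho_0^2\asymp1/\Psi+1/(nmp)$.

For a set $B$ of links, let $v(B)$ and $a(B)$ be the numbers of vertices and attributes it
uses. Put
\[
w(B)=n^{v(B)}m^{a(B)}p^{|B|},\qquad\xi_B=\prod_{k\in B}\xi_k,
\]
and let $C_a=\{x:(x,a)\in B\}$ for each attribute $a$ used by $B$. We call $B$ a \emph{cover}
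of $\alpha\in\cH$ if $a(B)\le3|E(H)|$, each $C_a$ is a subset of $V(\alpha)$ containing an
edge of $\alpha$, and each edge of $\alpha$ lies in some $C_a$. An inclusion-minimal cover
uses at most $|E(H)|$ attributes, and $I_\alpha=1$ exactly when $\xi_B=1$ for some minimal
cover $B$. Sums over covers are always sums over pairs $(\alpha,B)$.

\begin{lemma}\label{lem:cover}
Every cover $B$ satisfies $w(B)\lesssim\mu$. If it is not minimal, then
$w(B)\lesssim\sqrt{mp^2}\,\mu$. For every nonempty $F\subseteq B$ we have
$w(B)/w(F)\lesssim\mu\rho_0^2$.
\end{lemma}

\begin{proof}
The vertices of a set $C$ with $|C|\ge2$ share an attribute with probability
$1-(1-p^{|C|})^m\asymp mp^{|C|}$. Suppose that $G'\subseteq G$ are graphs and each edge of
$G$ outside $G'$ lies in one of boundedly many such sets $C_j$. Then Harris' inequality gives
\begin{equation}\label{eq:harris}
\pi(G)\gtrsim\pi(G')\prod_jmp^{|C_j|}.
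\end{equation}
Taking $G=\alpha$ and $G'$ empty gives $w(B)\lesssim\mu$. If $B$ properly contains a cover
$B_0$, then $w(B)/w(B_0)$ is a nonempty product of factors $p$ and $mp^{|C_a|}$. Each of them
is at most $\sqrt{mp^2}\le1$, which proves the second claim.

Let $A$ be the set of attributes used by $F$, and let $U=\bigcup_{a\in A}C_a$. Each vertex of
$U$ that is not used by $F$ lies in a link of $B\setminus F$ with attribute in $A$. Apply
\eqref{eq:harris} with $G=\alpha$ and the induced subgraph $G'=\alpha[U]$. This gives
\[
\frac{w(B)}{w(F)}\le n^{v-v(F)}p^{|U|-v(F)}\prod_{a\notin A}mp^{|C_a|}
\lesssim\frac{(np)^{|U|-v(F)}\,\mu}{n^{|U|}\pi(\alpha[U])}.
\]
If $np\le1$, the right side is at most $\mu/\Psi$, since $\alpha[U]$ has an edge. If $np>1$,
we use $\pi(\alpha[U])\gtrsim mp^{|U|}$ to bound it by
$C\mu/(m(np)^{v(F)})\le C\mu/(nmp)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
The estimate \eqref{eq:key} holds. Moreover, if $Y$ is the sum of $\xi_B$ over all minimal
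covers, then $\kappa_3(X)=\kappa_3(Y)+O\big(\sqrt{mp^2}\,\mu^3\rho_0^4\big)$.
\end{lemma}

\begin{proof}
Identify $\xi$ with the set $\{k:\xi_k=1\}$, and let $1\le|K|\le3$. If $D_KI_\alpha\ne0$,
then each $k\in K$ is pivotal for $I_\alpha$ for some values of the other links of $K$. So
$k$ lies in a minimal cover contained in $\xi\cup K$. The union of these covers, one for each
$k$, is a cover $B$ with $K\subseteq B\subseteq\xi\cup K$. Therefore
\begin{equation}\label{eq:dom}
|D_KX|\lesssim\sum_{B\supseteq K}\xi_{B\setminus K}.
\end{equation}
Inserting this into \eqref{eq:Sigma} and using (A1), we obtain
\[
\Sigma_r(X)\lesssim\sum_{(B_1,\dots,B_r)\text{ connected}}p^{|B_1\cup\dots\cup B_r|}.
\]
Order the covers, starting from $B_1$, so that $F_i=B_i\cap\bigcup_{j<i}B_j\neq\emptyset$ for
$i\ge2$. Given the earlier covers, there are boundedly many choices for $F_i$ and for the
isomorphism type of $(\alpha_i,B_i,F_i)$. Each leaves
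$O(n^{v-v(F_i)}m^{a(B_i)-a(F_i)})$ choices of $(\alpha_i,B_i)$, which carry the weight
$p^{|B_i\setminus F_i|}$. By Lemma~\ref{lem:cover}, summing over $B_i$ costs a factor
$O(\mu\rho_0^2)$ for $i\ge2$ and a factor $O(\mu)$ for $i=1$. This proves \eqref{eq:key}.

Let $Y_\alpha$ count the minimal covers of $\alpha$ contained in $\xi$, and put
$R=Y-X=\sum_\alpha(Y_\alpha-I_\alpha)$. We claim that $R$ satisfies \eqref{eq:dom} with the
sum restricted to non-minimal covers. Indeed, $D_K(Y_\alpha-I_\alpha)=0$ unless $\xi\cup K$
contains two minimal covers of $\alpha$. Suppose it does. The number $D_KY_\alpha$ counts the
minimal covers $B$ with $K\subseteq B\subseteq\xi\cup K$. Each of these, and also the cover
constructed above if it is minimal, extends to a non-minimal cover inside $\xi\cup K$ by
adding a second minimal cover. A cover has boundedly many subsets, so the claim follows.

The preceding computation, with $B_1$ non-minimal, now gives
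$\Sigma(R,G,G')\lesssim\sqrt{mp^2}\,\mu^3\rho_0^4$ for $G,G'\in\{X,R\}$. It remains to expand
$\kappa_3(X+R)$ and use Lemma~\ref{lem:links}.
\end{proof}

\subsection{Missing edges}

Here $\theta$ is bounded and $mp^2>1$. With $\tau=nq\,mp^3$ we have
$\rho_0^2\asymp(1+\tau)/(n^2q)$, and hence
\begin{equation}\label{eq:target}
(q\mu)^r\rho_0^{2r-2}\asymp n^{r(v-2)}\,n^2q\,(1+\tau)^{r-1}.
\end{equation}
Let $\overline Y$ be the number of non-adjacent pairs of vertices. Let $c_n\asymp n^{v-2}$ be
the number of members of $\cH$ that contain a given edge.

\begin{lemma}\label{lem:dense}
The estimate \eqref{eq:key} holds, and
$\kappa_3(X)=-c_n^3\kappa_3(\overline Y)+O\big(q\,(q\mu)^3\rho_0^4\big)$.
\end{lemma}

\begin{proof}
Expand $X=\sum_\alpha I_\alpha$ in each factor of \eqref{eq:Sigma}. Let $A$ be the set of
attributes used by $K$. Suppose that $D_{K_i}I_{\alpha_i}(\xi^i)\ne0$ for all $i$. Then each
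$k=(x,a)\in K_i$ is pivotal for some edge $e(i,k)=\{x,x'\}$ of $\alpha_i$, for some values of
the other links of $K_i$. It follows that
\begin{itemize}
\item[(a)] $(x',a)\in K$ or $\xi^i_{(x',a)}=1$;
\item[(b)] in $\xi^i$, the endpoints of $e(i,k)$ share no attribute outside $A$.
\end{itemize}
Let $\cE_i=\{e(i,k):k\in K_i\}$, let $V_i$ be the set of endpoints of these edges, and put
$\cE=\bigcup_i\cE_i$ and $V=\bigcup_iV_i$. For $a\in A$, let $C_a$ be the union of all edges
$e(i,k)$ such that $k$ has attribute $a$.

Up to renaming vertices and attributes, there are boundedly many choices for the sets $K_i$
and the edges $e(i,k)$. Fix one such pattern. The vertices of $V$ and the copies $\alpha_i$
can then be chosen in $O(n^{r(v-2)+2+h})$ ways, where
\[
h=|V|-2-\sum_i(|V_i|-2).
\]
The product of $p^{|K|}$ and the probability of (a) is at most $\prod_{a\in A}p^{|C_a|}$.

Condition (b) is independent of (a). Let $A_2=\{a\in A:|C_a|=2\}$, and let $a_*=\min A_2$,
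with $a_*=m$ if $A_2$ is empty. For $a\notin A$ and $e\in\cE_i$, consider the event that both
endpoints of $e$ have attribute $a$ in $\xi^i$. These events have probability $p^2$, and two
distinct ones intersect with probability at most $p^3$. For a given $a$ there are at least
$|\cE|$ distinct events. If $a>a_*$, there are at least $|\cE|+1$. To see this, apply (A2) to
a link $k\in K$ with attribute $a_*$, and note that $e(i,k)=e(j,k)=C_{a_*}$. By Bonferroni's
inequality and \eqref{eq:tame}, the probability of (b) is $O(q^{|\cE|}e^{-(m-a_*)p^2})$.

We now sum over the choice of the attributes in $A$. Since $|A_2|\le3$, those in $A_2$
contribute at most $(p^2\sum_{a\le m}e^{-(m-a)p^2/3})^{|A_2|}\lesssim1$. Each of the others
contributes $mp^{|C_a|}\le(mp^3)^{|C_a|-2}$, because $p\le mp^3$. So the total contribution of
the pattern is
\begin{equation}\label{eq:pattern}
O\Big(n^{r(v-2)+2+h}\,q^{|\cE|}\,(mp^3)^{\sum_a(|C_a|-2)}\Big).
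\end{equation}

We claim that
\begin{equation}\label{eq:h}
h\le\min\Big\{r-1,\ |\cE|-|\cE_1|,\ \sum_{a\in A}(|C_a|-2)\Big\}.
\end{equation}
Order the indices, starting from $1$, so that each $K_i$ with $i\geq 2$ meets an earlier one.
Then $o_i=|V_i\cap\bigcup_{j<i}V_j|\ge1$ and $h=\sum_{i\ge2}(2-o_i)$. If $o_i=1$, then
$\cE_i$ contains an edge not seen before. This gives the first two bounds. Next, $V_i$ and
$C_a$ share two vertices whenever $K_i$ uses $a$. By connectedness, all the sets $V_i$ and
$C_a$ can be ordered so that each but the first shares two vertices with an earlier one.
Hence $|V|\le2+\sum_i(|V_i|-2)+\sum_a(|C_a|-2)$, which is the third bound.

By \eqref{eq:h} and $mp^3\lesssim1$, the quantity \eqref{eq:pattern} is
$O(n^{r(v-2)}n^2q^{|\cE_1|}\tau^{h^+})$ with $h^+\le r-1$. As $|\cE_1|\ge1$, \eqref{eq:key}
follows from \eqref{eq:target}.

Let $\overline Y_\alpha$ be the number of missing edges of $\alpha$, and put
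$R=\sum_\alpha(\overline Y_\alpha-1)^+$. Then $X-R=|\cH|-c_n\overline Y$. The argument above
used only that $I_\alpha$ is a bounded function of the edge indicators of $\alpha$, so it
applies to $R$ too. If $D_{K_1}(\overline Y_{\alpha_1}-1)^+$ is nonzero at $\xi^1$, then at
least two edges of $\alpha_1$ satisfy (b). We may therefore enlarge $\cE_1$ and $V_1$ so that
$|\cE_1|\ge2$, and \eqref{eq:pattern} and \eqref{eq:h} remain valid. Thus
$\Sigma(R,G,G')\lesssim q\,(q\mu)^3\rho_0^4$ for $G,G'\in\{X,R\}$. Expanding $\kappa_3(X-R)$
and using Lemma~\ref{lem:links} completes the proof.
\end{proof}

\subsection{Exposing the vertices}

Here $\theta\to\infty$. Let $Z=n^{2-v}(|\cH|-X)$ and $\mathcal F_i=\sigma(S_1,\dots,S_i)$,
and let $\E_i$ denote integration over $S_i$. Put
\[
\Delta_i=n^{2-v}\sum_{\alpha\ni i}(I_{\alpha-i}-I_\alpha),\qquad
U_i=\E[\Delta_i\mid\mathcal F_i],\qquad N_i=U_i-\E_iU_i,
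\]
where $\alpha-i$ is $\alpha$ with the vertex $i$ deleted. Since $Z-\Delta_i$ does not depend
on $S_i$, the $N_i$ are the martingale differences of $Z$. If $d_i$ is the number of other
vertices not adjacent to $i$, then
\begin{equation}\label{eq:Delta}
0\le\Delta_i\lesssim d_i,\qquad N_i^-\le\E_iU_i\lesssim nq+\sum_{k<i}g(S_k).
\end{equation}
Given $S_i$, the variable $d_i$ is binomial with parameters $n-1$ and $g(S_i)$. For
$\alpha\ni i$ we have $\E[1-I_\alpha\mid S_i]\ge g(S_i)$ and $\E[1-I_{\alpha-i}]\lesssim q$.
Hence
\begin{equation}\label{eq:proj}
\E[N_i\mid S_i]=\E[\Delta_i\mid S_i]-\E\Delta_i\ge c\,ng(S_i)-Cnq .
\end{equation}

For a function $f$ of a set of attributes, let
$\cJ f(S')=\E[f(S)\one\{S\cap S'=\emptyset\}]$. In this subsection $\|\cdot\|_2$ is the $L^2$
norm of a random variable. Put
\[
z=q_2^{-1/2}\int_0^\infty\|\cJ\one\{ng>s\}\|_2\,ds .
\]

\begin{lemma}\label{lem:beta}
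For every $i$ we have
$\int_{-\infty}^\infty\sd(\E_i\psi_s(N_i))\,ds\lesssim\sqrt{nq_2}\,(1+nq+z)$.
\end{lemma}

\begin{proof}
Let $S_0$ be another independent copy of $S$. Write $g=g(S_i)$,
$J_k=\one\{S_i\cap S_k=\emptyset\}$ and $d=ng+\sum_{k=0}^{i-1}J_k$. Fix $j<i$, and let a
prime denote the replacement of $S_j$ by $S_0$. By \eqref{eq:Delta}, both $N_i$ and $N_i'$
lie in $[-C\E_id,\,Cd]$. The copies containing both $i$ and $j$ contribute at most
$C(J_j+d_i/n)$ to $\Delta_i$. So $|U_i-U_i'|\lesssim V:=J_0+J_j+d/n$. For $s>0$ it follows
that
\begin{align*}
|\E_i\psi_s(N_i)-\E_i\psi_s(N_i')|&\lesssim\E_i\big[(V+\E_iV)\one\{Cd>s\}\big],\\
|\E_i\psi_{-s}(N_i)-\E_i\psi_{-s}(N_i')|&\lesssim\E_iV\cdot\one\{C\E_id>s\}.
\end{align*}
Now $V$ is a combination of $J_0,\dots,J_{i-1}$ and $g$ with bounded total weight, and $d$ is
symmetric in $S_0,\dots,S_{i-1}$. By the Efron--Stein inequality, the integral in the lemma is
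therefore at most $C\sqrt n$ times the sum over $G\in\{J_0,g\}$ of
\[
\int_0^\infty\Big(\big\|\E_i[G\one\{d>s\}]\big\|_2+\big\|\E_iG\cdot\E_i\one\{d>s\}\big\|_2
+\big\|\E_iG\cdot\one\{\E_id>s\}\big\|_2\Big)ds .
\]
In both cases $G$ depends only on $S_0$ and $S_i$, and $\|\E_iG\|_2\le\sqrt{q_2}$. The
exponential Markov inequality for independent $[0,1]$-valued summands gives
\[
\P(d>3ng+s\mid S_0,S_i)\le e^{1-s},\qquad\P(\E_id>3nq+s\mid S_0)\le e^{1-s}.
\]
We use $\one\{d>s\}\le\one\{ng>s/6\}+\one\{d>3ng+s/2\}$, the analogous bound for $\E_id$, and
Minkowski's inequality conditionally on $S_0$. Up to an error $O(\sqrt{q_2}\,e^{-s/4})$, the
three norms are then at most
\[
\|\cJ\one\{ng>s/6\}\|_2,\qquad\sqrt{q_2}\,\P(ng>s/6),\qquad\sqrt{q_2}\,\one\{s<6nq\},
\]
respectively. For $G=g$ the first bound uses Jensen's inequality. Integrating over $s$
completes the proof.
\end{proof}

\begin{lemma}\label{lem:z}
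If $p$ is bounded away from $0$, then $z=o(y)$. If $p\to0$, then $L\to0$ and
\[
z\lesssim ye^{0.6\theta},\qquad\nu L\gtrsim\frac{y^2}{1+y}\,e^{0.9\theta}.
\]
\end{lemma}

\begin{proof}
Put $b=1+pu$. By the independence of the attributes,
\[
\cJ g(S)=q\,(1+p)^{-|S|},\qquad\cJ(g^2)(S)=q_2\,b^{-|S|}.
\]
The variable $ng$ takes only the values $nu^k$, $0\le k\le m$, and
$nu^k\one\{g\ge u^k\}\le ng$. Splitting the integral that defines $z$ at these values gives
$z\le(m+1)n\|\cJ g\|_2/\sqrt{q_2}$. Hence
\[
\Big(\frac z{(m+1)y}\Big)^2\le\frac{q^4}{q_2^3}\Big(u+\frac p{(1+p)^2}\Big)^m
=\Big[\Big(1-\frac{p^3}b\Big)\Big(1+\frac{p^3u}{b^2}\Big)\Big]^m,
\]
where we used $u(1+p)^2=b-p^3$ and $b-p^3+p=b^2+p^3u$. The expression in square brackets is
continuous, is less than $1$ for $p\in(0,1]$, and vanishes at $p=1$. Since $m/u\to\infty$,
the first assertion follows.

Let $p\to0$, so that $\theta\sim mp^3$. We have
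$\|\cJ\one\{ng>s\}\|_2\le\sqrt{q_2}\wedge(n/s)^2\|\cJ(g^2)\|_2$ and
$u+p/b^2=1-2p^2+5p^3+O(p^4)$. Integrating and using \eqref{eq:qk}, we get
\[
z\le2n\big(q_2\,(u+p/b^2)^m\big)^{1/4}=2y\,e^{(1/2+o(1))\theta}.
\]
Since $\nu\ge n\sqrt q$, we also have
\[
\E^*\frac{ng}\nu\le\frac{\E^*(ng/\nu)^2}{\E^*(ng/\nu)}\le\frac{q_4}{q_3\sqrt q}
=e^{-(1/2+o(1))mp^2}\to0 .
\]
Therefore $\E^*[1\wedge(ng/\nu)]\sim\E^*[ng]/\nu\to0$. As
$\E^*[ng]=nq_3/q_2=ye^{(1+o(1))\theta}$, the claims about $L$ follow from \eqref{eq:L}.
\end{proof}

\section{Proof of Theorem~\ref{thm:var}}\label{sec:var}

We begin with a lower bound valid for all parameters. Let $F\subseteq\alpha\in\cH$ have an
edge, and let $\alpha'$ be obtained from $\alpha$ by replacing the vertices outside $F$ with
new ones. The variable $\E[I_\alpha\mid S_x,\,x\in V(F)]$ vanishes unless $F$ is present, and
its second moment is $\E[I_\alpha I_{\alpha'}]$. By the Cauchy--Schwarz inequality and
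$\pi(F)\le\pp$,
\[
\Cov(I_\alpha,I_{\alpha'})\ge\frac{\pi(H)^2}{\pi(F)}-\pi(H)^2\ge\frac{q\,\pi(H)^2}{\pi(F)} .
\]
For each isomorphism type of $F$ there are at least $cn^{2v-|V(F)|}$ such pairs. All other
covariances are nonnegative by Harris' inequality. Thus
\begin{equation}\label{eq:low1}
\Var X\gtrsim q\mu^2/\Psi .
\end{equation}

\emph{Bounded $\theta$.} By \eqref{eq:tame}, $(q_2-q^2)/\pp^2\asymp q^2(1/(mp)+mp^3)$. So
\eqref{eq:var} is equivalent to
\begin{equation}\label{eq:sd}
\Var X\asymp(q\mu\rho_0)^2 .
\end{equation}
The upper bound follows from Lemma~\ref{lem:links} and \eqref{eq:key}. In the lower bound,
\eqref{eq:low1} accounts for the first term of $\rho_0^2$. For the other two we use Bessel's
inequality:
\begin{equation}\label{eq:bessel}
\Var X\ge pu\sum_k(\E D_kX)^2\ge\frac{pu}{nm}\Big(\sum_k\E D_kX\Big)^2 .
\end{equation}
By \eqref{eq:cov}, $pu\sum_k\E D_kI_\alpha\ge\Var I_\alpha\ge q\pi(H)$. This gives
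$\Var X\gtrsim(q\mu)^2/(nmp)$.

The term $mp^3/n$ matters only if $mp^2\to\infty$. In that case let $k=(x,a)$, and let
$\{x,x'\}$ be an edge of $\alpha$. We have $D_kI_\alpha=1$ if $a\in S_{x'}$ and the
attributes other than $a$ create all edges of $\alpha$ except $\{x,x'\}$. By \eqref{eq:tame},
this event has probability at least $p(q-O(q^2))\gtrsim pq$. So $\E D_kX\gtrsim n^{v-1}pq$,
and \eqref{eq:bessel} gives $\Var X\gtrsim(q\mu)^2mp^3/n$.

\emph{The case $\theta\to\infty$.} Now $q^2=o(q_2)$, and \eqref{eq:var} is equivalent to
\begin{equation}\label{eq:varZ}
\Var Z\asymp\nu^2 .
\end{equation}
By \eqref{eq:Delta}, $\Var Z=\sum_i\E N_i^2\lesssim n\E d_1^2\le\nu^2$. Conversely,
\eqref{eq:low1} gives $\Var Z\gtrsim n^2q$, and \eqref{eq:proj} gives
$\Var Z\gtrsim n^3q_2$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Sufficiency in (ii) follows from (i). Since $d_{K/W}(\tX,\cN)\le2$, we may assume that
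$\rho\to0$ when proving (i). As $X$ takes at most $n^v+1$ values, $\tX\tod\cN$ forces
$n\to\infty$. Along a sequence violating (iii) we would have $\tX\tod\cN$. So once (ii) is
known, we may assume that $\rho\to0$ and $n\to\infty$ when proving (iii).

For necessity in (ii) we start, as in \cite{MNS,Cliques}, from the fact that the normal law
is unbounded in both directions. Since $0\le X\le|\cH|$ and
$\E X\wedge(|\cH|-\E X)\lesssim q\mu$, we get
\begin{equation}\label{eq:nec}
\tX\tod\cN\quad\Longrightarrow\quad\frac{\sd(X)}{q\mu}\to0 .
\end{equation}

\subsection{Case of bounded $\theta$}

By Lemma~\ref{lem:rho}, we may replace $\rho$ with $\rho_0$. By \eqref{eq:key} and
\eqref{eq:sd}, $\Sigma_r(\tX)\lesssim\rho_0^{r-2}$. So \eqref{eq:stein} gives (i), while
\eqref{eq:nec} and \eqref{eq:sd} give necessity in (ii). In view of \eqref{eq:edge} and
Fact~\ref{fact:test}, part (iii) reduces to $|\kappa_3(\tX)|\gtrsim\rho_0$. This is the
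content of the next lemma.

\begin{lemma}
If $mp^2\to0$ or $mp^2\to\infty$, then $|\kappa_3(X)|\gtrsim(q\mu)^3\rho_0^4$.
\end{lemma}

\begin{proof}
In both cases $p\to0$. First let $mp^2\to0$. The cumulant
$\kappa(\xi_{B_1},\xi_{B_2},\xi_{B_3})$ vanishes unless $(B_1,B_2,B_3)$ is connected, and
then it is at least $(1-3p)p^{|B_1\cup B_2\cup B_3|}$. Summing over minimal covers and using
the Cauchy--Schwarz inequality, we obtain
\[
\kappa_3(Y)\gtrsim\sum_Bp^{|B|}\Big(\sum_{B':\,B'\cap B\ne\emptyset}p^{|B'\setminus B|}\Big)^2
\ge\frac1{\E Y}\Big(\sum_{B\cap B'\ne\emptyset}p^{|B\cup B'|}\Big)^2 .
\]
Since $0\le D_kX\le D_kY$, the Efron--Stein inequality gives
$\Var X\le pu\sum_k\E(D_kY)^2$, which is at most a constant times the last sum. Also
$\E Y\lesssim\mu$. So $\kappa_3(Y)\gtrsim\mu^3\rho_0^4$ by \eqref{eq:sd}, and
Lemma~\ref{lem:sparse} gives the claim.

Now let $mp^2\to\infty$, so that $q\to0$. The cumulant $\kappa_3(\overline Y)$ is the sum of
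the joint cumulants of the non-adjacency indicators of three pairs of vertices. Only
connected configurations contribute. All edges of a path with three edges are missing with
probability $(u^2(1+2p))^m=q^3\lambda^2(1+O(mp^4))$. By \eqref{eq:qk},
$q_3=q^3\lambda^3(1+O(mp^4))$. This leads to the following joint cumulants, where the entry
for the triangle uses Harris' inequality.
\[
\begin{array}{ll}
\text{one pair, three times:}&q(1-q)(1-2q),\\
\text{two adjacent pairs, one of them twice:}&(1-2q)(q_2-q^2)\ge0,\\
\text{triangle:}&\text{at least }-3q^3(\lambda-1),\\
\text{star:}&q^3\big((\lambda-1)^2(\lambda+2)+O(mp^4)\big),\\
\text{path:}&q^3\big((\lambda-1)^2+O(mp^4)\big).
\end{array}
\]
Here $\lambda-1\asymp mp^3$ and $mp^4=o((mp^3)^2)$. Therefore
\[
\kappa_3(\overline Y)\ge n^2q\,\big(c+c\tau^2-Cq\tau\big)\gtrsim n^2q(1+\tau)^2 .
\]
The claim follows from \eqref{eq:target} and Lemma~\ref{lem:dense}.
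\end{proof}

\subsection{Case $\theta\to\infty$}

If $\rho\to0$, then $\nu\to\infty$ and so $n\to\infty$. We may thus assume $n\to\infty$
throughout. Put $M_i=N_i/\sd(Z)$, so that $W=\sum_iM_i=-\tX$. The variable $Z$ is a symmetric
$U$-statistic of order $v$ in $S_1,\dots,S_n$. Its Hoeffding decomposition gives
$\E N_i^2=\sum_{k=1}^v\binom{i-1}{k-1}a_k$ and $\Var Z=\sum_{k=1}^v\binom nka_k$ with
$a_k\ge0$. Hence Lemma~\ref{lem:mart} applies. By Lemma~\ref{lem:beta} and \eqref{eq:varZ},
\begin{equation}\label{eq:beta}
\beta\lesssim\frac{n\sqrt{nq_2}}{\nu^2}\,(1+nq+z)=\frac1\nu\sqrt{\frac y{1+y}}\,(1+nq+z).
\end{equation}
Note that $nq=y/\lambda=o(y)$.

\begin{lemma}\label{lem:gamma}
We have $\gamma\lesssim\rho$, $\ \sum_i\E\Lambda(M_i^+)\gtrsim\rho\wedge1$ and
$\ \sum_i\E(M_i^-)^3=o((1+y)/\nu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta} and Jensen's inequality, $\E\Lambda(M_i)\lesssim\E\Lambda(d_i/\nu)$.
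Write $g=g(S_i)$. Since $\E[d_i^k\mid S_i]\lesssim ng+(ng)^k$ for $k=2,3$, we have
$\E[\Lambda(d_i/\nu)\mid S_i]\lesssim ng/\nu^3+\Lambda(ng/\nu)$. Thus
$\gamma\lesssim n^2q/\nu^3+L\le\rho$.

By \eqref{eq:Delta}, $\E(N_i^-)^2\lesssim n^2q^2+nq_2=o(\nu^2/n)$ and
\[
\sum_i\E(M_i^-)^3\lesssim\frac{n^4q^3+n^3qq_2+n^2q_3}{\nu^3}
\le\frac1\nu\Big(\frac{nq}\lambda+q+\frac1n\Big).
\]
This proves the third assertion.

For $i>n/4$ we now know that $\E(N_i^+)^2\gtrsim\nu^2/n$, while
$\E N_i^+\lesssim nq\le\nu^2/n$. So $\E[N_i^2;N_i>c]\gtrsim\nu^2/n$ for a small $c$, and hence
$\sum_i\E\Lambda(M_i^+)\gtrsim1\wedge(1/\nu)$. On the other hand, \eqref{eq:proj} and
Jensen's inequality give
\[
\sum_i\E\Lambda(M_i^+)\gtrsim n\,\E[\Lambda(ng/\nu);\,g\ge Cq]
\asymp\frac y{1+y}\,\E^*\Big[1\wedge\frac{ng}\nu;\ g\ge Cq\Big].
\]
The integrand is nondecreasing in $g$, and $\P^*(g<Cq)\le C^2/\lambda\to0$. So the right side
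is at least $L/2$ eventually. This proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:small}
If $\rho\to0$, then $(1+y)/\nu\lesssim\rho$ and $\beta=o(\rho)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:rholow}. We treat the three terms of \eqref{eq:beta}
separately, passing to subsequences where needed. The term with $nq$ is $o(\rho)$ by the first
claim.

Next, $\sqrt{y/(1+y)}=o(1+y)$ if $y\to0$ or $y\to\infty$. Suppose that $y\asymp1$. Since
$y\ge n2^{-m}$, we have $m\to\infty$. Together with $\theta\to\infty$, this gives
$mp^3\to\infty$. Then $\nu\rho\gtrsim\nu\wedge mp^3\to\infty$ by \eqref{eq:rholow}. So
$\sqrt{y/(1+y)}=o(\nu\rho)$ in all cases.

For the term with $z$ we use Lemma~\ref{lem:z}. If $p$ is bounded away from $0$, then
$z=o(y)=o(\nu\rho)$. If $p\to0$ and $y\ge1$, then $z=o(\nu L)$. If $p\to0$ and $y<1$, then
\[
\sqrt y\,z\lesssim e^{-0.075\theta}\big(y^2e^{0.9\theta}\big)^{3/4}=o(1+\nu L)=o(\nu\rho).
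\qedhere
\]
\end{proof}

Part (i) now follows from Lemmas~\ref{lem:mart}, \ref{lem:gamma} and~\ref{lem:small}.

For necessity in (ii), suppose that $\tX\tod\cN$. By \eqref{eq:nec} and \eqref{eq:varZ},
$(1+y)/\nu=\nu/(n^2q)\to0$. If $p\to0$, then $L\to0$ by Lemma~\ref{lem:z}, and so
$\rho\to0$. If $p$ is bounded away from $0$, then $\beta\lesssim(1+y)/\nu\to0$ by
\eqref{eq:beta} and Lemma~\ref{lem:z}. By \eqref{eq:indep}, the sum of independent copies of
$M_1,\dots,M_n$ also converges to $\cN$. Since $\max_i\sigma_i\to0$, Feller's theorem
\cite[XV.6]{Fel} shows that the Lindeberg condition holds. Thus $\sum_i\E\Lambda(M_i)\to0$,
and $\rho\to0$ by Lemma~\ref{lem:gamma}.

For (iii), let $\rho\to0$ and $r(x)=e^{\ii x}-1-\ii x+x^2/2$. For $t\in[1,2]$ we have
$\E e^{\ii tM_i}=1-t^2\sigma_i^2/2+\E r(tM_i)=1+O(1/n)$ and
$\sum_i|\E r(tM_i)|\lesssim\gamma$. Taking logarithms and using \eqref{eq:indep} and
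$1/n\lesssim\gamma^2$, we get
\[
e^{t^2/2}\E e^{\ii tW}-1=\sum_i\E r(tM_i)+O(\beta+\gamma^2).
\]
Moreover,
\[
\operatorname{Re}r(x)-\operatorname{Im}r(x)=\Big(\cos x-1+\frac{x^2}2\Big)+(x-\sin x)
\ge c\Lambda(x^+)-(x^-)^3 .
\]
By Lemmas~\ref{lem:gamma} and~\ref{lem:small}, the real part of
$e^{t^2/2}\E e^{\ii tW}-1$ eventually exceeds its imaginary part by at least $c\rho$,
uniformly in $t\in[1,2]$. Fact~\ref{fact:test} gives (iii). \qed

\section{Proof of Corollary~\ref{cor} and an example}\label{sec:cor}

\subsection{Proof of Corollary~\ref{cor}}

From the definitions,
\[
(1+pu)(\ell_1-\ell_2)=pu\ln\frac{1+p}{1-p}+\ln(1-p^2)
=2u\sum_{k\ge1}\frac{p^{2k}}{2k-1}-\sum_{k\ge1}\frac{p^{2k}}k .
\]
The ratio of the second series to the first starts from $1$ and increases with $p$, because
$(2k-1)/k$ increases with $k$. Meanwhile $2u$ decreases from $2$ to $0$. So $p_*$ is well
defined, $\ell_1>\ell_2$ for $p<p_*$, and $\ell_1<\ell_2$ for $p>p_*$. We also have
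\begin{equation}\label{eq:ell}
\ell_1-\ell_2=2\bar p\ln(1/u)-2\ell_0 .
\end{equation}

(i) Let $\theta$ be bounded. Since $n\ge\sqrt\Psi$ and $nmp\ge\sqrt\Psi$, the conditions
$\rho_0\to0$ and $q\Psi\to\infty$ are equivalent. Now let $\theta\to\infty$, so that
$q\Psi\asymp n^2q$. If $\rho\to0$, then $n^2q\to\infty$ by \eqref{eq:rholow}. Conversely,
$n^2q\to\infty$ gives $1/\nu\to0$. As $p$ stays away from $1$, we have $mp^3\to\infty$. So
$|S|\sim m\bar p$ in $\P^*$-probability, and
\[
(ng/\nu)^2\le g^2/q=\exp\big(2m\ell_0-(2+o(1))\,m\bar p\ln(1/u)\big).
\]
The ratio $\bar p\ln(1/u)/\ell_0$ exceeds $1$ on $(0,p_*)$ by \eqref{eq:ell}, and tends to
$2$ as $p\to0$. Since $m\ell_0\to\infty$, the right side tends to $0$. By \eqref{eq:L},
$L\to0$.

(ii) Here $\theta\to\infty$. If $\ell<\ell_0$, then $n^2q\to0$, so $\rho\not\to0$ by
\eqref{eq:rholow}. Let $\ell>\ell_0$, so that $\nu\to\infty$. We have $y=ne^{-m\ell_1}$. If
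$\ell<\ell_1$, then $L\le y\to0$. If $\ell>\ell_1$, then $y\to\infty$ and, in
$\P^*$-probability,
\[
(ng/\nu)^2\sim g^2/(nq_2)=n^{-1}e^{m(\ell_2+o(1))}.
\]
By \eqref{eq:L}, $L\to1$ if $\ell<\ell_2$, and $L\to0$ if $\ell>\ell_2$.

(iii) Jensen's inequality gives $e^{m\ell_1}=\E^*g^{-1}\ge u^{-m\bar p}$. With
\eqref{eq:ell}, this yields $\ell_1+\ell_2\ge2\ell_0$. For $p>p_*$ we have $\ell_2>\ell_1$,
and hence $\ell_2>\ell_0$. If $\max\{\ell_0,\ell_1\}<\ell<\ell_2$, then $q\Psi\to\infty$, but
asymptotic normality fails by (ii). \qed

\subsection{An example with vanishing skewness}\label{sec:example}

Let $H=K_2$ and $m=2$, and let $p$ be fixed. Then $\rho\asymp n^{-1/2}$, and $\binom n2-X$ is
the $U$-statistic with the fixed bounded kernel $J=\one\{S_1\cap S_2=\emptyset\}$. Its
centred projection is $\bar g=g-q$. Jing and Wang \cite{JW} proved that if $\bar g$ is
non-lattice, then the distribution function of the standardized statistic equals
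\[
\Phi(x)+\frac{\varkappa\,(1-x^2)\Phi'(x)}{6\sqrt n\,(\E\bar g^2)^{3/2}}+o(n^{-1/2}),\qquad
\varkappa=\E\bar g^3+3\,\E[\bar g(S_1)\bar g(S_2)J],
\]
uniformly in $x$, where $\Phi$ is the distribution function of $\cN$. In our case
$\varkappa=q_3+3u^4(1+2p)^2-9qq_2+5q^3=u^2Q(u)$, where, with $p=1-u$,
\[
Q(u)=(1+pu^2)^2+3u^2(1+2p)^2-9u^2(1+p)^2(1+pu)^2+5u^4(1+p)^6 .
\]
We have $Q(1/4)=0.399\ldots$ and $Q(1/2)=-0.084\ldots$, so $Q$ has a root $u\in(1/4,1/2)$.
The polynomial $Q$ has integer coefficients, constant term $1$ and leading coefficient $5$.
This root is therefore irrational. The values $u^2<u<1$ of $g$ have gaps in the ratio $u$, so
$\bar g$ is non-lattice. For this choice of $p$ we conclude that
$d_K(\tX,\cN)=o(n^{-1/2})=o(\rho)$.

\end{document}
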